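\documentclass{article}
\usepackage{amsmath,amssymb,bm}

\newtheorem{dfn}{Definition}[subsection]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{cor}[dfn]{Corollary}

\newcommand{\qed}{\hfill\ensuremath{\Box}\par\medskip}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fD}{\mathfrak{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Zb}{\overline{\mathbb{Z}}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\kq}{k_{\bm{q}}}
\newcommand{\Lb}{\bar{\Lambda}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\diag}{\mathrm{diag}}

\begin{document}

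\title{Chevalley bases and integral forms of extended affine Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Integral forms of extended affine Lie algebras (EALAs) have so far been obtained from Chevalley involutions, and under restrictions on the root system.
We prove that every centreless Lie torus, of any type and nullity, has a Chevalley basis.
The structure constants are cyclotomic integers for a multiloop Lie algebra, and Laurent polynomials in the quantum parameters otherwise.
From this we obtain an integral form of every EALA of maximal type with zero cocycle and, in the multiloop case, a Kostant form of the enveloping algebra of its core.
We also determine which Lie tori have a Chevalley involution.
The exceptions are special linear algebras over quantum tori and three families attached to $E_7$ and $E_8$, where the obstruction is a Chern--Simons invariant.
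A fourth exceptional family has a Chevalley involution but no Chevalley basis over $\Z$.
\end{abstract}

\section{Introduction}
By a theorem of E.\ Neher \cite{Ne2}, every extended affine Lie algebra (EALA, for short) is built from a centreless Lie torus $L$ by adding a centre and derivations.
Either $L$ is a special linear algebra $\fsl_m(\kq)$ over a quantum torus, or it is a multiloop Lie algebra, defined by commuting finite order automorphisms $\bm{\sigma}=(\sigma_1,\dots,\sigma_n)$ of a finite dimensional simple Lie algebra $\g$ \cite{ABFP,Ne1}.
Conversely, K.\ Naoi has shown in \cite{Na} that every multiloop Lie algebra with $\g^{\bm{\sigma}}\neq\{0\}$ is support-isomorphic to a Lie torus.

In nullity $0$ and $1$, the passage to positive characteristic and to groups over rings rests on Chevalley bases and Kostant forms.
These are due to Chevalley and Kostant \cite{Ch,Ko} in the finite case, and to Garland, Mitzman and Tits \cite{Ga,Mi,Ti} in the affine case.
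The corresponding theory for EALAs was begun by Azam, Farahmand Parsa and Izadi Farhadi \cite{AFI}, who obtained a $\Z$-form of the core when the root system is reduced of rank at least $2$ and a Chevalley involution is given; see also \cite{Az2}.
Chevalley involutions for reduced types are studied case by case in \cite{AI}, and type $A_1$ in nullity $2$ is treated in \cite{Az1}.
Integral bases of enveloping algebras of multiloop algebras twisted by a diagram automorphism are constructed in \cite{BC}.

In this paper we remove the restrictions on type, rank and nullity, and we do not assume that an involution exists.
We show that every centreless Lie torus has root vectors whose divided powers generate an integral form; we call such a family a Chevalley system.
For $\fsl_m(\kq)$ this is elementary, and the ring of coefficients is $\Z[q_{ij}^{\pm1}]$.
For a multiloop Lie algebra the ring is $\Z[\zeta]$ for a root of unity $\zeta$, and the system is unique up to units and a diagonal automorphism (Theorem \ref{main}).
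The proof does not use the classification of Lie tori.
Its main point is that the structure constants not governed by root strings are, up to roots of unity, eigenvalues of elements of loop subalgebras of type $A_1^{(1)}$ or $A_2^{(2)}$.
We deduce integral forms of EALAs and of enveloping algebras (Theorems \ref{EALAform} and \ref{Kostant}).

It is necessary to work without involutions, and over rings larger than $\Z$.
In Theorem \ref{classification} we prove that $L$ has no Chevalley involution exactly in the following cases: $L=\fsl_m(\kq)$ with $m\ge3$ and some $q_{ij}\ne\pm1$; or $\g$ and the group generated by $\bm{\sigma}$ are
\[ (E_7,\ \Z_3^3),\qquad (E_8,\ \Z_3^3)\qquad\text{or}\qquad (E_8,\ \Z_4^3). \]
All of these except the last have reduced root systems, so the existence statement announced in \cite{AI} does not hold for every Lie torus of reduced type.
Leaving aside $\fsl_2(\kq)$, all other Lie tori have a Chevalley system over $\Z$, except the family $(E_7,\ \Z_2\times\Z_4^2)$, which has one over $\Z[\sqrt2]$.
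This theorem uses the classification of Lie tori as collected in \cite{Al}, and the results of Borel, Friedman and Morgan \cite{BFM} on commuting triples.

The paper is organized as follows.
Section 2 recalls Lie tori and defines Chevalley systems.
Section 3 proves their existence and uniqueness for multiloop Lie algebras.
Section 4 deals with Chevalley involutions and with systems over $\Z$.
Section 5 gives the applications to EALAs and enveloping algebras.\\ \\
\textbf{Assumptions and Notation.}
\begin{enumerate}
\item[(a)] The base field $k$ is algebraically closed of characteristic $0$. We write $\bm{\mu}$ for its group of roots of unity, $\Zb$ for its ring of algebraic integers, and $\Z_d=\Z/d\Z$.
\item[(b)] For elements $x,y$ of a Lie algebra, $x^{(r)}=x^r/r!$ is taken in the enveloping algebra, and $x^{(r)}y=(\ad x)^r(y)/r!$.
\item[(c)] Let $\cO$ be a subring of $k$. An \textit{$\cO$-form} of a graded vector space $V$ is a graded $\cO$-submodule $V_\cO$ with finitely generated components such that $k\otimes_\cO V_\cO\to V$ is bijective.
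\end{enumerate}

\section{Lie tori and Chevalley systems}
\subsection{Definitions and known results}
Let $\Delta$ be an irreducible finite root system, possibly non-reduced, with root lattice $Q$, and let $\Lambda=\Z^n$.
Throughout, $L=\bigoplus_{a\in Q\times\Lambda}L_a$ is a centreless Lie torus of type $\Delta$ \cite[Definition 1.1.6]{ABFP}.
For $a=(\alpha,\lambda)$ we put $\dot a=\alpha$, and we identify $\Lambda$ with $\{0\}\times\Lambda$. Let
\[ R=\{a \mid L_a\ne\{0\},\ \dot a\ne0\},\qquad \langle b,a^\vee\rangle=\langle\dot b,\dot a^\vee\rangle,\qquad s_ab=b-\langle b,a^\vee\rangle a. \]
We use the following standard properties \cite{ABFP,Ne1}.
\begin{enumerate}
\item[(T1)] The spaces $L_a$, $a\in R$, are one-dimensional and generate $L$. If $a\in R$, then $\dot a\in\Delta$, $-a\in R$ and $2a\notin R$. If $\alpha\in\Delta$ is indivisible, then $(\alpha,0)\in R$.
\item[(T2)] For $a\in R$ we have $[L_a,L_{-a}]=kh_a$, where $h_a$ acts on $L_b$ by $\langle b,a^\vee\rangle$. The $h_a$ span $\h:=L_{(0,0)}$.
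\item[(T3)] All $L_a$ are finite dimensional, and $L$ has a non-degenerate invariant symmetric graded form $(\ |\ )$, unique up to a scalar. The centroid of $L$ has a basis $(z^\gamma)_{\gamma\in\Gamma}$, where $\Gamma$ is a subgroup of $\Lambda$, $z^\gamma$ has degree $\gamma$, and $z^\gamma z^{\gamma'}=z^{\gamma+\gamma'}$. We call such a basis a \textit{monomial basis}.
\end{enumerate}

We say $L$ is \textit{fgc} if it is finitely generated over its centroid.
Then $L$ is a multiloop Lie algebra \cite[Theorem 3.3.1]{ABFP}: the group $\Lb=\Lambda/\Gamma$ is finite, and there is a finite dimensional simple Lie algebra $\g$, graded by $Q\times\Lb$, such that $L_a=\g_{\bar a}\otimes t^\lambda$ for $a=(\alpha,\lambda)$.
The torus $S=\Hom(Q,k^\times)$ and the finite group $A=\Hom(\Lb,k^\times)$ generate a subgroup $S\times A$ of $\Aut(\g)$, and $A$ is the group generated by $\bm{\sigma}$.
The fixed algebra $\g^A$ has Cartan subalgebra $\g_{\bar0}=\h$.
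Given a monomial basis, evaluation at a suitable point of $(k^\times)^n$ is a homomorphism
\begin{equation}\label{pi}
\pi:L\to\g\quad\text{with}\quad \pi\circ z^\gamma=\pi\quad(\gamma\in\Gamma).
\end{equation}
It maps $L_a$ bijectively onto $\g_{\bar a}$, and its kernel is $\sum_\gamma(z^\gamma-1)L$.

If $L$ is not fgc, then $L=\fsl_m(\kq)$ for some $m\ge2$; see \cite{Ne1} and \cite[Section 8]{Al}.
Here $\kq$ is generated by $t_1^{\pm1},\dots,t_n^{\pm1}$ with $t_it_j=q_{ij}t_jt_i$, and $\fsl_m(\kq)$ is the derived algebra of $\mathfrak{gl}_m(\kq)$.
We call $\bm{q}$ \textit{elementary} if all $q_{ij}=\pm1$.

Let $a\in R$ and $0\ne e\in L_a$, and take $f\in L_{-a}$ with $[e,f]=h_a$. The automorphism
\[ n(e)=\exp(\ad e)\exp(-\ad f)\exp(\ad e) \]
maps $L_b$ onto $L_{s_ab}$. For $c\in k^\times$, let $a^\vee(c)$ act on $L_b$ by $c^{\langle b,a^\vee\rangle}$. Computing in $\mathrm{SL}_2$, we have
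\begin{equation}\label{sl2}
n(f)=n(e)^{-1},\quad n(e)^4=1,\quad n(ce)=a^\vee(c)\,n(e),\quad n(e)\,e^{(j)}v=\pm e^{(m-j)}v,
\end{equation}
where $v$ is a lowest weight vector of weight $-m$ and $0\le j\le m$. We use the same notation in $\g$.

\subsection{Chevalley systems}
\begin{dfn}\normalfont
A \textit{system} in $L$ consists of a monomial basis and of vectors $x_a\in L_a$, $a\in R$, with $[x_a,x_{-a}]=h_a$. We put $n_a=n(x_a)$, and $x_a=0$ for $a\notin R$.
\begin{enumerate}
\item[(a)] Let $\Omega$ be a subgroup of $k^\times$ containing $-1$. The system is an \textit{$\Omega$-system} if
\[ n_ax_b\in\Omega\,x_{s_ab}\quad\text{and}\quad z^\gamma x_a\in\Omega\,x_{a+\gamma}\qquad(a,b\in R,\ \gamma\in\Gamma). \]
\item[(b)] Let $\cO$ be a subring of $k$, and let $L_\cO$ be the smallest $\cO$-submodule of $L$ which contains all $x_a$ and is stable under all $x_a^{(r)}$. An $\cO^\times$-system is a \textit{Chevalley system over $\cO$} if $L_\cO\cap L_a=\cO x_a$ for all $a\in R$.
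\end{enumerate}
\end{dfn}

These notions are preserved by support-isomorphisms.
Hence, by \cite[Theorem 5.1.4]{Na}, our results on fgc Lie tori apply to all multiloop Lie algebras with $\g^{\bm{\sigma}}\ne\{0\}$.

\begin{lem}\label{form}
For a Chevalley system over a noetherian ring $\cO$, the module $L_\cO$ is an $\cO$-form of $L$ and is closed under the bracket.
\end{lem}
\pf We have
\begin{equation}\label{Leibniz}
\ad(x_a^{(r)}y)=\sum_{i=0}^r(-1)^{r-i}\,x_a^{(i)}\circ\ad y\circ x_a^{(r-i)}.
\end{equation}
Thus $\ad L_\cO$ lies in the $\cO$-algebra generated by the operators $x_a^{(r)}$, and $L_\cO$ is closed under the bracket. It spans $L$ by (T1).
Let $\delta\in\Lambda$. Since $L$ is centreless and $\dim L_\delta<\infty$, there is a finite set $R_0\subseteq R$ such that the coefficients of $[h,x_c]$ with respect to $x_{c+\delta}$, $c\in R_0$, define an embedding $L_\delta\to k^{R_0}$.
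It maps $L_\cO\cap L_\delta$ into $\cO^{R_0}$, and the lemma follows.\qed

In particular, a Chevalley system over $\Z$ extends to a homogeneous basis of $L$ with integral structure constants.

\begin{prop}\label{quantum}
The algebra $\fsl_m(\kq)$ has a Chevalley system over $\cO=\Z[q_{ij}^{\pm1}]$. If $m\ge3$ and it has an $\Omega$-system, then all $q_{ij}$ lie in $\Omega$.
\end{prop}
\pf Take the vectors $t^\lambda E_{ij}$ and $(t^\lambda)^{-1}E_{ji}$ for $i<j$, and let the $z^\gamma$ be products of central monomials.
The matrices with entries in $\sum_\lambda\cO t^\lambda$ are stable under all $x_a^{(r)}$, because $x_a^{(2)}y=-x_ayx_a$ and $x_a^{(3)}y=0$. This proves the first assertion.

Now take any system. For suitable $c,c'\in k^\times$, the conjugations by
\[ \diag(ct_i,\,c^{-1}t_i^{-1},\,1,\dots)\quad\text{and}\quad\diag(c't_j,\,1,\,c'^{-1}t_j^{-1},\,1,\dots) \]
are of the form $n_an_b^{-1}$. Their commutator is the conjugation by $\diag(q_{ij},1,\dots,1)$, which multiplies $E_{12}$ by $q_{ij}$.\qed

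\subsection{Root strings}
In this subsection we fix an $\Omega$-system, and write $v\sim w$ if $v\in\Omega w$.
For $a,b\in R$ we say $b$ is \textit{$a$-lowest} if $L_{b-a}=\{0\}$. This relation is symmetric in $a$ and $b$.

\begin{lem}\label{strings}
Let $a\in R$.
\begin{enumerate}
\item[\textup{(a)}] Let $b$ be $a$-lowest, $m=-\langle b,a^\vee\rangle$ and $0\le j\le m$. If $\dot b+j\dot a\ne0$, then $x_a^{(j)}x_b\sim x_{b+ja}$.
\item[\textup{(b)}] Every $c\in R$ is of the form $b+ja$ with $b$ and $j$ as in \textup{(a)}.
\end{enumerate}
\end{lem}
\pf (a) We have $m\le4$. By (\ref{sl2}), the assertion for $j$ implies the assertion for $m-j$. The case $j=0$ is trivial, and $m=4$, $j=2$ is excluded since then $\dot b=-2\dot a$.
So we may assume $j=1$ and $m\ge2$. Since $\dot b\ne-\dot a$, we have $\langle a,b^\vee\rangle=-1$. As $a$ is $b$-lowest, (\ref{sl2}) gives $[x_b,x_a]=\pm n_bx_a\sim x_{a+b}$.

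(b) Consider $V=\bigoplus_jL_{c+ja}$ as a module for the $\fsl_2$ spanned by $x_{\pm a},h_a$. All its weights have the same parity.
If $\dot c\notin\Z\dot a$, all weight spaces have dimension at most $1$, and $V$ is irreducible.
If $\dot c\in\Z\dot a$, this bound holds for the non-zero weights. Then $V$ is the sum of a trivial module and one non-trivial irreducible module, and the latter contains $x_c$.
In both cases we take for $b$ the degree of the lowest weight space of $V$.\qed

\begin{dfn}\normalfont
An \textit{affine pair} is a pair $(a,b)$ such that $b$ is $a$-lowest and $\dot b=-r\dot a$ with $r\in\{1,2\}$. Its \textit{degree} is $\delta=ra+b\in\Lambda$. We put $h(a,b)=x_a^{(r)}x_b\in L_\delta$, and for $c\in R$ we define $\kappa=\kappa(a,b,c)\in k$ by
\[ [h(a,b),x_c]=\kappa\,x_{c+\delta}, \]
with $\kappa=0$ if $c+\delta\notin R$. We call these numbers the \textit{imaginary constants} of the system.
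\end{dfn}

\begin{lem}\label{criterion}
If a subring $\cO$ contains $\Omega$ and all imaginary constants, then the system is a Chevalley system over $\cO$.
\end{lem}
\pf Let $M$ be the sum of all $\cO x_a$ and of the modules
\[ M_\delta=\{h\in L_\delta\mid [h,x_c]\in\cO x_{c+\delta}\ \text{for all}\ c\in R\}\qquad(\delta\in\Lambda). \]
It is enough to show that $M$ is stable under all $x_a^{(i)}$.
By Lemma \ref{strings}, $x_c\sim x_a^{(j)}x_b$ with $b$ $a$-lowest, so that $x_a^{(i)}x_c\sim\binom{i+j}{i}x_a^{(i+j)}x_b$.
This is an $\cO$-multiple of $x_{c+ia}$ or of $h(a,b)$, and so it lies in $M$.

Let $h\in M_\delta$. Then $[x_a,h]\in\cO x_{a+\delta}$, and $x_a^{(i)}h=0$ for $i\ge3$.
If $x_a^{(2)}h\ne0$, then $2a+\delta\in R$, and Lemma \ref{strings} with $m=4$ gives $[x_a,x_{a+\delta}]\sim4x_{2a+\delta}$. Hence $x_a^{(2)}h\in2\cO x_{2a+\delta}$.\qed

\section{Chevalley systems of multiloop Lie algebras}
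In this section $L$ is fgc.

\subsection{Preliminary lemmas}
\begin{lem}\label{abelian}
For $\delta\in\Lambda$ we have $[L_\delta,L_\delta]=\{0\}$.
\end{lem}
\pf The algebra $\mathfrak b=\sum_{j\in\Z}\g_{j\bar\delta}$ is the fixed algebra of a closed subgroup of $S\times A$, and hence is reductive.
It is graded by the finite cyclic group $\langle\bar\delta\rangle$, and its zero component $\h$ is central in it.
So the semisimple algebra $[\mathfrak b,\mathfrak b]$ has an automorphism of finite order without non-zero fixed vectors. This forces $[\mathfrak b,\mathfrak b]=\{0\}$ \cite[Chapter 8]{Kac}. The lemma follows since $\pi$ is injective on $L_{2\delta}$.\qed

The next lemma replaces the usual normalization by a Chevalley involution.

\begin{lem}\label{normalize}
There is a $\bm{\mu}$-system with $z^\gamma x_a=x_{a+\gamma}$ for all $a$ and $\gamma$.
\end{lem}
\pf Let $\cN$ be the algebraic group of automorphisms of $\g$ which permute the components $\g_{\bar a}$.
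Its Lie algebra consists of the derivations of degree zero, so it is $\ad\h$, and $S$ is the identity component of $\cN$.
By \cite[Lemme 5.11]{BS}, there is a finite subgroup $\cN_0$ with $\cN=S\cN_0$.
Let $\cN_1=S_{\mathrm{tors}}\cN_0$. This is a group, and all its elements have finite order.

For $a\in R$ let $X_{\bar a}$ be the set of non-zero $e\in\g_{\bar a}$ with $n(e)\in\cN_1$. We claim that it is a single $\bm{\mu}$-orbit.
Take $0\ne e\in\g_{\bar a}$ and $s\in S$ with $s\,n(e)\in\cN_0$. Write $s=s'a^\vee(c)$ with $s'(\dot a)=1$.
Then $s\,n(e)=s'n(ce)$, and $s'$ commutes with $n(ce)$. Since $s\,n(e)$ and $n(ce)$ have finite order, so does $s'$. Therefore $ce\in X_{\bar a}$.
Next, for $e\in X_{\bar a}$ we have $ce\in X_{\bar a}$ if and only if $a^\vee(c)\in\cN_1$, that is, if and only if $c\in\bm{\mu}$. This proves the claim.

By the first formula in (\ref{sl2}) we can choose $e_{\bar a}\in X_{\bar a}$ with $[e_{\bar a},e_{-\bar a}]=h_a$.
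For $w=n(e_{\bar a})$ we have $n(we_{\bar b})=w\,n(e_{\bar b})\,w^{-1}\in\cN_1$, so $we_{\bar b}\in\bm{\mu}\,e_{\overline{s_ab}}$.
Now fix a monomial basis, and define $x_a\in L_a$ by $\pi(x_a)=e_{\bar a}$.\qed

\subsection{Loop subalgebras}\label{loops}
Fix a $\bm{\mu}$-system, and let $\pi$ be as in (\ref{pi}). Let $(a,b)$ be an affine pair of degree $\delta=ra+b$. We define matrices over $k[u^{\pm1}]$ as follows. If $r=1$,
\[ y_j=u^jE_{12},\qquad e_0=uE_{21},\qquad f_0=u^{-1}E_{12},\qquad H=\diag(1,-1). \]
If $r=2$,
\[ y_j=\sqrt2\,u^j\big(E_{12}+(-1)^jE_{23}\big),\quad e_0=uE_{31},\quad f_0=u^{-1}E_{13},\quad H=\diag(1,-2,1). \]
In both cases let $e_1=y_0$, and let $f_1$ be its transpose.
The Lie algebra $\s$ generated by $e_0,e_1,f_0,f_1$ is the loop algebra of type $A_1^{(1)}$ or $A_2^{(2)}$, and
\begin{equation}\label{matrices}
e_1^{(r)}e_0=uH,\qquad f_1^{(r)}f_0=(-1)^ru^{-1}H,\qquad [uH,y_j]=(r+1)\,y_{j+1}.
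\end{equation}
The elements $x_b,x_a,x_{-b},x_{-a}$ satisfy the Serre relations of the same type, and $h_a+rh_b=0$.
By \cite[Theorems 7.4, 8.3 and 9.11]{Kac}, there is a homomorphism $\phi:\s\to L$ which sends $e_0,e_1,f_0,f_1$ to these four elements. Note that $\phi(uH)=h(a,b)$.

\begin{lem}\label{loop}
\begin{enumerate}
\item[\textup{(a)}] For all $j\in\Z$ we have $a+j\delta\in R$, $\phi(y_j)\sim x_{a+j\delta}$, and
\[ [h(a,b),x_{a+j\delta}]\sim(r+1)\,x_{a+(j+1)\delta}. \]
\item[\textup{(b)}] Let $N$ be a positive even integer with $N\delta\in\Gamma$. There are roots of unity $u_i$, all with the same $N$-th power, and commuting elements $H_i\in\g$, each ad-diagonalizable with integer eigenvalues, such that
\[ \pi\phi(u^{\pm1}H)=\sum_iu_i^{\pm1}H_i. \]
\end{enumerate}
\end{lem}
\pf (a) The automorphism $n(e_1)n(e_0)$ of $\s$ sends $y_j$ to $\pm y_{j+2}$ if $r=1$, and to $\pm y_{j+1}$ if $r=2$. If $r=1$, we also have $y_1=\pm n(e_1)e_0$.
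So $\phi(y_j)$ is obtained, up to sign, by applying a word in $n_a^{\pm1},n_b^{\pm1}$ to $x_a$ or $x_b$. It has degree $a+j\delta$, and (a) follows from (\ref{matrices}).

(b) By (a) and (\ref{pi}), $\pi\phi(y_N)=\zeta\,\pi\phi(y_0)$ for some $\zeta\in\bm{\mu}$.
The elements $y\in\s$ with $\pi\phi((u^N-\zeta)y)=0$ form an ideal containing $e_1$, and this ideal is $\s$.
So $\pi\phi$ factors through $\s/(u^N-\zeta)\s$.
Evaluation at the roots $u_i$ of $u^N=\zeta$, taking one from each pair $\pm u_i$ if $r=2$, identifies this quotient with a direct sum of copies of $\fsl_{r+1}(k)$.
We let $H_i$ be the image in $\g$ of the element $H$ of the $i$-th copy.\qed

\begin{prop}\label{integral}
The imaginary constants of any $\bm{\mu}$-system lie in $\Z[\bm{\mu}]$.
\end{prop}
\pf Let $h=h(a,b)$ and $\kappa=\kappa(a,b,c)\ne0$, so that $c+\delta\in R$.
By Lemma \ref{strings} (b), $c+\delta=d+jc$ with $d$ $c$-lowest. Then $(c,d)$ is an affine pair of degree $\delta$.
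By Lemma \ref{loop} (a), the element $h'=h(c,d)$ satisfies $[h',x_{c+j\delta}]\sim p\,x_{c+(j+1)\delta}$ for all $j$, where $p\in\{2,3\}$ does not depend on $j$.
By Lemma \ref{abelian}, $h$ and $h'$ commute. Applying $\ad h'$ repeatedly to $[h,x_c]=\kappa x_{c+\delta}$, we get
\[ [h,x_{c+j\delta}]\sim\kappa\,x_{c+(j+1)\delta}\qquad(j\ge0). \]
With $N$ as in Lemma \ref{loop} (b), this gives $(\ad\pi h)^N\pi x_c\sim\kappa^N\pi x_c$.
Hence $\kappa^N\sim\xi^N$ for an eigenvalue $\xi$ of $\ad\pi h$, and so $\kappa\sim\xi$. By Lemma \ref{loop} (b), $\xi\in\sum_i\Z u_i$.\qed

\subsection{Existence and uniqueness}
\begin{thm}\label{main}
Let $L$ be an fgc centreless Lie torus.
\begin{enumerate}
\item[\textup{(a)}] There is a root of unity $\zeta$ such that $L$ has a Chevalley system over $\Z[\zeta]$.
\item[\textup{(b)}] If $(x_a)$ and $(x'_a)$ are Chevalley systems over subrings of $\Zb$, there is $\chi\in\Hom(Q\times\Lambda,k^\times)$ such that $x'_a\in\Zb^\times\chi(a)\,x_a$ for all $a\in R$.
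\end{enumerate}
\end{thm}
\pf (a) Take the system of Lemma \ref{normalize}. The coefficients of the $n_ax_b$ and the imaginary constants depend only on the roots modulo $\Gamma$, so they are finite in number.
By Proposition \ref{integral} they lie in one ring $\Z[\zeta]$, and Lemma \ref{criterion} applies.

(b) The group $V=k^\times/\Zb^\times$ is a $\Q$-vector space, and we write it additively. Let $f(a)\in V$ be the class of the ratio $x'_a/x_a$. By (\ref{sl2}),
\begin{equation}\label{additive}
f(s_ab)=f(b)-\langle b,a^\vee\rangle f(a).
\end{equation}
Comparing the two monomial bases, we find $g\in\Hom(\Gamma,V)$ with $f(a+\gamma)=f(a)+g(\gamma)$.
Every homomorphism $Q\times\Lambda\to V$ lifts to $k^\times$. After subtracting one from $f$, we may assume that $g=0$ and that $f(\alpha,0)=0$ for the simple roots $\alpha$. It remains to show that $f=0$.

Now $f$ takes finitely many values, and by (\ref{additive}) it vanishes at $(\alpha,0)$ for every indivisible $\alpha$.
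Let $a\in R$, and let $a_0=(\alpha,0)$ with $\alpha$ indivisible and proportional to $\dot a$.
If $\dot b=\dot a$, then $b'=s_{a_0}s_ab$ satisfies $\dot b'=\dot a$ and $f(b')=f(b)-2f(a)$. Iterating this, we conclude that $f(a)=0$.\qed

Together with Proposition \ref{quantum} and Lemma \ref{form}, this gives:

\begin{cor}\label{all}
Every centreless Lie torus has a Chevalley system over a ring $\cO$ of the form $\Z[\zeta]$ or $\Z[q_{ij}^{\pm1}]$, and hence an $\cO$-form stable under all $x_a^{(r)}$.
\end{cor}

\section{Chevalley involutions}
\subsection{The system attached to an involution}
\begin{dfn}\normalfont
A \textit{Chevalley involution} of $L$ is an automorphism $\omega$ with $\omega(L_a)=L_{-a}$ for all $a\in Q\times\Lambda$.
\end{dfn}

Such an $\omega$ is $-1$ on $\h$. If $[e,f]=h_a$ with $\omega e=cf$ and $\omega f=c'e$, then $cc'=1$, so that $\omega^2=1$. Thus the definition agrees with that of \cite{AI}.
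The next lemma is the classical normalization; it, and the argument for rank at least $2$ in Lemma \ref{rational}, are as in \cite{AFI,Az2}.

\begin{lem}\label{signs}
Let $\omega$ be a Chevalley involution. There is a $\{\pm1\}$-system with $\omega x_a=-x_{-a}$ and $\omega z^\gamma\omega=z^{-\gamma}$.
\end{lem}
\pf The equation $[x,-\omega x]=h_a$ has exactly two solutions $\pm x_a$ in $L_a$, and we can choose the signs so that $x_{-a}=-\omega x_a$.
We obtain $\omega z^\gamma\omega=z^{-\gamma}$ by rescaling $z^\gamma$ for $\gamma$ in a basis of $\Gamma$.
By (\ref{sl2}), $\omega$ commutes with $n_a$. Hence $n_ax_b$ and $z^\gamma x_a$ solve the equations for $s_ab$ and $a+\gamma$.\qed

If $L$ is fgc, then $\omega$ preserves the kernel of the corresponding $\pi$, and induces an involution $\theta$ of $\g$ with $\theta(\g_{\bar a})=\g_{-\bar a}$.
Conversely, any automorphism $\theta$ with this property gives the Chevalley involution $x\otimes t^\lambda\mapsto\theta(x)\otimes t^{-\lambda}$.

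\begin{lem}\label{rational}
Let $L$ be fgc, take the system of Lemma \ref{signs}, and let $(a,b)$ be an affine pair of degree $\delta$.
\begin{enumerate}
\item[\textup{(a)}] In the notation of Lemma \ref{loop} \textup{(b)}, the numbers $\kappa(a,b,c)^2$, $c\in R$, are exactly the numbers
\[ \Big(\sum_im_iu_i\Big)\Big(\sum_im_iu_i^{-1}\Big), \]
where $(m_i)$ runs over the joint eigenvalues of the $\ad H_i$ on $[\h,\g]$.
\item[\textup{(b)}] If $2\delta\in\Gamma$, or if $\Delta$ has rank at least $2$, then $\kappa(a,b,c)\in\Z$ for all $c$.
\end{enumerate}
\end{lem}
\pf (a) Put $h=h(a,b)$ and $h^*=-\omega h$. By (\ref{matrices}), $h^*=\phi(u^{-1}H)$.
Applying $\omega$ to $[h,x_c]=\kappa x_{c+\delta}$ gives $[h^*,x_{-c}]=-\kappa x_{-c-\delta}$.
The number $(x_c|x_{-c})=(h_c|h_c)/2$ depends only on $\dot c$, so the invariance of the form gives $[h^*,x_{c+\delta}]=\kappa x_c$.
Thus $[h^*,[h,x_c]]=\kappa^2x_c$. The vectors $\pi x_c$ span $[\h,\g]$, and the $H_i$ commute with $\h$, so (a) follows.

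(b) If $2\delta\in\Gamma$, take $N=2$. Then the $u_i$ agree up to sign, and $\kappa^2$ is the square of an integer by (a).

Suppose that the rank is at least $2$. By Proposition \ref{integral} it suffices to show $\kappa\in\Q$.
If $\dot c\notin\Q\dot a$, we expand $[h,x_c]$ by (\ref{Leibniz}). No intermediate degree lies in $\Lambda$, so $\kappa\in\Z$ by Lemma \ref{strings}.
If $\dot c\in\Q\dot a$, choose $d\in R$ with $\dot d\notin\Q\dot a$ and $\langle c,d^\vee\rangle>0$. By Lemma \ref{strings}, $x_c$ is a rational multiple of $[x_d,x_{c-d}]$. The Jacobi identity and the previous case give $\kappa\in\Q$.\qed

\subsection{Exceptional Lie tori and commuting triples}\label{list}
We recall the classification in the form in which we need it.
By \cite[Section 8, in particular Theorem 8.5 and the table of exceptional Lie tori]{Al}, every centreless Lie torus is support-isomorphic to one of the following.
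\begin{enumerate}
\item[(I)] An algebra $\fsl_m(\kq)$ with $m\ge2$.
\item[(II)] A unitary, symplectic or orthogonal Lie torus. Here $\bm{q}$ is elementary, $\kq$ has an involution with $\bar t_i=\pm t_i$, and $L$ is generated by the root spaces of
\[ \mathfrak u=\{X\in M_p(\kq)\mid {}^t\!\bar XJ+JX=0\}. \]
The hermitian or skew-hermitian matrix $J$ consists of a standard hyperbolic block and a (possibly empty) diagonal block with monomial entries. The roots are among $\pm\epsilon_i$, $\pm2\epsilon_i$, $\pm\epsilon_i\pm\epsilon_j$. The grading comes from an algebra grading of $M_p(\kq)$ in which all $t^\lambda E_{ij}$ are homogeneous.
\item[(III)] An exceptional Lie torus. These are fgc, and $2\Lambda\subseteq\Gamma$ except in the following six families.
\end{enumerate}
\begin{center}
\begin{tabular}{c|cccccc}
 & (X1) & (X2) & (X3) & (X4) & (X5) & (X6)\\ \hline
$\g$ & $D_4$ & $E_6$ & $E_7$ & $E_7$ & $E_8$ & $E_8$\\
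$\Delta$ & $G_2$ & $G_2$ & $BC_1$ & $A_1$ & $G_2$ & $BC_1$\\
$\Lb$ & $\Z_3$ & $\Z_3^2$ & $\Z_2\times\Z_4^2$ & $\Z_3^3$ & $\Z_3^3$ & $\Z_4^3$
\end{tabular}
\end{center}

In (X3), write $\Delta=\{\pm\alpha,\pm2\alpha\}$. The $\h$-weight spaces $\g_\alpha$ and $\g_{2\alpha}$ have dimensions $32$ and $1$.
Hence $(\alpha,\lambda)\in R$ for all $\lambda$, and $\g_{2\alpha}$ has a single degree $(2\alpha,\lambda_0)$.
Applying $s_{(\alpha,0)}$ shows that $2\lambda_0=0$, and $\lambda_0\notin2\Lb$ by (T1). Therefore
\begin{equation}\label{torsion}
\{\nu\in\Lb\mid2\nu=0\}=2\Lb+\Z\lambda_0.
\end{equation}

Next, let $G$ be a compact, simply connected, simple Lie group. Fix central elements $c_{ij}$, and consider the space of conjugacy classes of triples $(g_1,g_2,g_3)$ in $G$ with commutators $[g_i,g_j]=c_{ij}$.
Such a triple defines a flat connection on the three-torus. Its Chern--Simons invariant $\mathrm{CS}\in\mathbb R/\Z$ is defined up to a constant that does not depend on the triple.
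Replacing one entry by its inverse corresponds to a reflection of the torus, and so it changes the sign of all differences of these invariants.
We use the following results of \cite{BFM}.
\begin{enumerate}
\item[(B1)] Two triples lie in the same connected component if and only if they have the same invariant $\mathrm{CS}$ (Theorem 1.8.1).
\item[(B2)] The component of $(g_1,g_2,g_3)$ consists of the classes of the triples $(g_1s_1,g_2s_2,g_3s_3)$, where the $s_i$ lie in a maximal torus of its centralizer (Section 2 and Theorem 1.5.1). The pairs with a given central commutator form a connected space (Theorem 1.3.1).
\item[(B3)] For commuting triples, normalize $\mathrm{CS}(1,1,1)=0$. If the invariant of a triple has order $d$, then the rank of its centralizer is one less than the number of coroot integers of the extended Dynkin diagram that are divisible by $d$ (Theorems 1.4.1 and 1.8.1).
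\end{enumerate}

The graded algebra $\g$ is defined over an algebraically closed subfield of $k$ which embeds in $\mathbb C$, and the existence of $\theta$ with $\theta(\g_{\bar a})=\g_{-\bar a}$ is the solvability of a system of polynomial equations. So in deciding it we may assume $k=\mathbb C$.

\begin{prop}\label{obstruction}
A Lie torus in \textup{(X4)}, \textup{(X5)} or \textup{(X6)} has no Chevalley involution and no Chevalley system over $\Z$.
\end{prop}
\pf Suppose it has one of them. We first show that, over $\mathbb C$, some involution $\theta\in\Aut(\g)$ inverts every element of $A$ by conjugation. For a Chevalley involution this was noted after Lemma \ref{signs}.
For a Chevalley system over $\Z$, the ring $\pi(L_\Z)$ is a $\Z$-form of the graded algebra $\g$, and we work with its complexification.
Complex conjugation $\rho$ preserves the components, so it inverts $A$. The finite group $\langle A,\rho\rangle$ commutes with the conjugation $\tau$ of some compact real form, and we take $\theta=\rho\tau$.

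The finite group $\langle A,\theta\rangle$ lies in a maximal compact subgroup of $\Aut(\g)$, which is connected. Let $G$ be its universal cover.
The order of $A$ is prime to that of the centre of $G$, so $A$ lifts uniquely to a subgroup of $G$.
Three generators of this subgroup form a commuting triple which is conjugate to the triple of their inverses. Hence $2\,\mathrm{CS}=0$.
The coroot integers are $1,1,2,2,2,3,3,4$ for $E_7$, and $1,2,2,3,3,4,4,5,6$ for $E_8$.
By (B3), $\g^A$ has rank $7$ or $3$ in the first case, and $8$ or $4$ in the second. But its rank is that of $\Delta$, which is at most $2$.\qed

\begin{prop}\label{X3}
A Lie torus in \textup{(X3)} has a Chevalley involution. It has a Chevalley system over $\Z[\sqrt2]$, but none over $\Z$.
\end{prop}
\pf For the first assertion let $k=\mathbb C$. Take a maximal compact subgroup of $\Aut(\g)$ containing $A$ and the compact part of $S$, and let $G$ be its universal cover.
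Commutators of lifts to $G$ define an alternating form on $A/A^2\cong\Z_2^3$, whose radical is non-zero.
So we can choose generators $\sigma_1,\sigma_2,\sigma_3$ of $A$ such that $\sigma_3^2=1$ and one of them, say $\sigma_l$, lies in the radical. Lift them to a triple in $G$.

The map $\iota:(g_1,g_2,g_3)\mapsto(g_1^{-1},g_2^{-1},g_3)$ acts on the triples with the same commutators as ours, since the centre of $G$ has order $2$.
It preserves differences of Chern--Simons invariants. It also preserves the set of triples with $g_l=1$, which is connected by (B2). So $\iota$ preserves $\mathrm{CS}$, and by (B1) it preserves each component.
By (B2), there is $\theta\in\Aut(\g)$ with $\theta\sigma_i^{-1}\theta^{-1}\in\sigma_iS$ for $i=1,2,3$.
Both $S$ and $\theta S\theta^{-1}$ are maximal tori of the centralizer of $\theta A\theta^{-1}$, so we may assume that they are equal.

Now $\theta$ normalizes $S\times A$ and inverts its quotient by $S$. Hence it permutes the components of $\g$ according to an automorphism of $\Z\alpha\times\Lb$ which is $-1$ on $\Lb$.
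Composing with $n_{(\alpha,0)}$ if necessary, we may assume that $(\alpha,0)\mapsto(-\alpha,\nu)$ for some $\nu\in\Lb$. Since $(2\alpha,\lambda_0)$ must go to $(-2\alpha,\lambda_0)$, we have $2\nu=0$.
The map $s_as_{(\alpha,0)}$ is trivial on $\Lb$. It sends $(\alpha,0)$ to $(\alpha,2\lambda)$ if $\bar a=(\alpha,\lambda)$, and to $(\alpha,\lambda_0)$ if $\bar a=(2\alpha,\lambda_0)$.
By (\ref{torsion}), we can compose $\theta$ with automorphisms $n_an_{(\alpha,0)}$ so that $\nu=0$. This gives a Chevalley involution.

We return to an arbitrary $k$, and take the system of Lemma \ref{signs} and an affine pair $(a,b)$ of degree $\delta$.
If $2\delta\in\Gamma$, its imaginary constants are integers by Lemma \ref{rational} (b). By (\ref{torsion}), this covers all pairs in which $\dot a$ or $\dot b$ is $\pm2\alpha$.
In the remaining case $r=1$, $\dot a=\pm\alpha$, and $\bar\delta$ has order $4$. Such pairs exist: take $a=(\alpha,0)$ and $b=(-\alpha,\delta)$.

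We apply Lemma \ref{loop} with $N=4$ and $u_j=(\sqrt{-1})^{\,j}u_0$, $0\le j\le3$.
The vectors $\pi\phi(y_j)$, $0\le j\le3$, have different degrees, so all four copies of $\fsl_2$ embed in $\g$.
Hence the $H_j$ are non-zero, mutually orthogonal elements of the coroot lattice of $E_7$, with respect to a Cartan subalgebra containing them. Their sum is $h_a$.
Since $\dim\g_{2\alpha}=1$, the element $h_a/2$ is a coroot. Comparing lengths, we see that each $H_j$ is a coroot, and that together with $h_a/2$ they generate a subsystem of type $D_4$.

For a root $\beta$ of $E_7$, the integers $m_j=\beta(H_j)$ have even sum and satisfy $\sum m_j^2\le4$. By Lemma \ref{rational} (a),
\[ \kappa^2=(m_0-m_2)^2+(m_1-m_3)^2\in\{0,2,4,8\}. \]
So we have a Chevalley system over $\Z[\sqrt2]$, by Lemma \ref{criterion}.
All three $8$-dimensional representations of $D_4$ occur in $E_7$. Hence $(m_j)=(1,1,0,0)$ occurs, with $\beta(h_a)\ne0$, and some imaginary constant equals $\pm\sqrt2$.
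By Theorem \ref{main} (b), the corresponding constant of a Chevalley system over $\Z$ would be an integer lying in $\sqrt2\,\Zb^\times$. There is no such integer.\qed

\subsection{The classification}
\begin{thm}\label{classification}
Let $L$ be a centreless Lie torus, taken up to support-isomorphism.
\begin{enumerate}
\item[\textup{(a)}] $L$ has no Chevalley involution if and only if it is $\fsl_m(\kq)$ with $m\ge3$ and $\bm{q}$ not elementary, or it belongs to \textup{(X4)}, \textup{(X5)} or \textup{(X6)}.
\item[\textup{(b)}] Suppose that $L$ is not $\fsl_2(\kq)$ with $\bm{q}$ non-elementary. Then $L$ has a Chevalley system over $\Z$ if and only if it has a Chevalley involution and does not belong to \textup{(X3)}.
\end{enumerate}
\end{thm}
\pf The families (X3)--(X6) are covered by Propositions \ref{obstruction} and \ref{X3}.
If $m\ge3$ and $\bm{q}$ is not elementary, then $\fsl_m(\kq)$ has no $\{\pm1\}$-system by Proposition \ref{quantum}. So it has no Chevalley system over $\Z$, and no Chevalley involution by Lemma \ref{signs}.

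For the other cases we use the following remark. Suppose that $-1$ lies in the Weyl group of $\Delta$, and that some automorphism of $L$ maps each $L_{(\alpha,\lambda)}$ to $L_{(\alpha,-\lambda)}$. Composing it with a product of automorphisms $n_{(\alpha,0)}$, we obtain a Chevalley involution.
This applies to $\fsl_2(\kq)$, since $t_i\mapsto t_i^{-1}$ defines an automorphism of $\kq$.

\textit{Cases \textup{(I)} and \textup{(II)} with $\bm{q}$ elementary.}
The rule $(t^\lambda E_{ij})^\dagger=(t^\lambda)^{-1}E_{ji}$ defines a linear anti-automorphism of the matrix algebra, which reverses degrees.
In case (II) it commutes with $X\mapsto{}^t\!\bar X$ and satisfies $J^\dagger=J^{-1}$, so it preserves $\mathfrak u$.
Hence $\omega(X)=-X^\dagger$ is a Chevalley involution in both cases.

In case (I), Proposition \ref{quantum} gives a Chevalley system over $\Z$.
In case (II), $L_a$ is spanned by a matrix $y$ with one or two non-zero entries, each a monomial up to sign.
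We have $[y,y^\dagger]=h_a/2$ if $\dot a=\pm\epsilon_i$, and $[y,y^\dagger]=h_a$ otherwise. So $x_a=\pm\sqrt2\,y$ or $x_a=\pm y$ accordingly.
Each $h(a,b)$ involves an even number of factors $\sqrt2$, and $x_c$, $x_{c+\delta}$ carry the same factor.
Thus the imaginary constants are rational. They are integers by Proposition \ref{integral}, and Lemma \ref{criterion} applies.

\textit{The remaining exceptional Lie tori.}
These satisfy $2\Lambda\subseteq\Gamma$ or have rank $2$. By Lemmas \ref{rational} (b) and \ref{criterion}, it is enough to find a Chevalley involution.

If $2\Lambda\subseteq\Gamma$, then $x\otimes t^\lambda\mapsto x\otimes t^{-\lambda}$ is an automorphism, and the remark applies unless $\Delta$ has type $E_6$ or $A_2$.
In type $E_6$, $L$ is untwisted, and we take for $\theta$ the Chevalley involution of $\g$.
In type $A_2$, $L$ is the centreless quotient of the Steinberg Lie algebra $\mathfrak{st}_3$ of the octonion torus \cite{BGKN}.
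The monomials of this torus and their negatives form a Moufang loop, so inversion of monomials extends to a linear anti-automorphism $\dagger$. Then $e_{ij}(v)\mapsto-e_{ji}(v^\dagger)$ defines a Chevalley involution.

In (X1) and (X2), $L$ is obtained by the Tits construction from a Jordan torus of degree $3$, which is a Laurent polynomial ring or the Jordan algebra of a quantum torus \cite{AG}.
Its automorphism $t_i\mapsto t_i^{-1}$ commutes with the trace, and so it induces an automorphism of $L$ to which the remark applies.\qed

\section{Integral forms of extended affine Lie algebras}
In this section we fix a Chevalley system of $L$ over a noetherian ring $\cO$. One exists by Corollary \ref{all}, and Theorem \ref{classification} (b) tells us when we may take $\cO=\Z$.

\subsection{EALAs of maximal type}
We recall Neher's construction \cite{Ne2}, in the notation of \cite[Construction 5.2.3]{Na}.
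For $\eta\in\Hom(\Lambda,k)$ let $\partial_\eta$ be the corresponding degree derivation. Let $\fD$ be the span of the $z^\gamma\partial_\eta$ with $\eta(\gamma)=0$, and let $\fC$ be its graded dual.
Let $K=L\oplus\fC$ be the central extension of $L$ given by the cocycle $\sigma_\fD(x,y)(d)=(dx|y)$.
Then $E=E(L,\fD,0)=K\rtimes\fD$ is an EALA. Its core is $K$, so $K$ is generated by the $x_a$.
The core of any EALA with centreless core $L$ is a quotient of $K$.

Let $\fD_\cO$ be the $\cO$-span of those $z^\gamma\partial_\eta\in\fD$ with $\eta\in\Hom(\Lambda,\Z)$. Let $K_\cO$ be the smallest $\cO$-submodule of $K$ which contains all $x_a$ and is stable under all $x_a^{(r)}$.

\begin{thm}\label{EALAform}
The module $E_\cO=K_\cO\oplus\fD_\cO$ is an $\cO$-form of $E$. It is closed under the bracket and stable under all $x_a^{(r)}$, and $E_\cO\cap L_a=\cO x_a$ for $a\in R$.
\end{thm}
\pf Scale the form so that the finitely many numbers $(x_a|x_{-a})=(h_a|h_a)/2$ are even integers.
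The projection $K\to L$ maps $K_\cO$ onto $L_\cO$, so $K_\cO\cap L_a=\cO x_a$.
It follows that the component of $K_\cO$ of degree $\delta\in\Lambda$ is spanned by the elements $x_a^{(r)}x_c$ with $ra+c=\delta$ and $r\in\{1,2\}$.
The $\fC$-part of such an element is the functional
\[ d\mapsto\tfrac1r\,\big(dx_a\,\big|\,x_a^{(r-1)}x_c\big), \]
which maps $\fD_\cO$ into $\cO$.
So $K_\cO$ is contained in $L_\cO\oplus\fC_\cO$, where $\fC_\cO$ is the graded dual of $\fD_\cO$. The latter module is an $\cO$-form of $K$ by Lemma \ref{form}.
By (\ref{Leibniz}), $K_\cO$ is closed under the bracket. Hence it spans $K$, and it is an $\cO$-form too.

Let $d=z^\gamma\partial_\eta$ be a generator of $\fD_\cO$. Then $[d,x_a]\in\cO x_{a+\gamma}$ commutes with $x_a$.
Therefore $x_a^{(r)}d=0$ for $r\ge2$, and in the enveloping algebra of $E$ the commutator of $d$ with $x_a^{(r)}$ is the product of $x_a^{(r-1)}$ and $[d,x_a]$.
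Thus $E_\cO$ is stable under $x_a^{(r)}$, and $[d,K_\cO]\subseteq K_\cO$. Finally, $\fD_\cO$ is closed under the bracket.\qed

\begin{rem}\normalfont
(a) For every commutative $\cO$-algebra $B$, the operators $\sum_rs^rx_a^{(r)}$ with $s\in B$ are automorphisms of $B\otimes_\cO E_\cO$. The groups they generate extend the adjoint Chevalley groups to all extended affine types.

(b) An automorphism of an EALA which is $-1$ on the Cartan subalgebra induces a Chevalley involution of the centreless core. So no EALA whose centreless core is listed in Theorem \ref{classification} (a) has such an automorphism. For every other $L$, the involution $\omega$ extends to one on $E$ by transport of structure (cf.\ \cite{AI}).
\end{rem}

\subsection{Kostant forms}
\begin{thm}\label{Kostant}
Let $\mathfrak a=L$, or let $\mathfrak a=K$ with $L$ fgc and $\cO$ a Dedekind domain. Let $U_\cO$ be the $\cO$-subalgebra of $U(\mathfrak a)$ generated by all $x_a^{(r)}$.
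Then $U_\cO$ is a Hopf algebra over $\cO$ with $k\otimes_\cO U_\cO=U(\mathfrak a)$, and it meets every finite dimensional subspace of $U(\mathfrak a)$ in a finitely generated $\cO$-module.
In particular, if $\cO=\Z$, then $U_\Z$ is a free abelian group.
\end{thm}
\pf The coproduct of $x_a^{(r)}$ is $\sum_ix_a^{(i)}\otimes x_a^{(r-i)}$, and its antipode is $(-1)^rx_a^{(r)}$.
If $F$ is the fraction field of $\cO$, then $FU_\cO$ is the enveloping algebra of $F\mathfrak a_\cO$. So $k\otimes_\cO U_\cO=U(\mathfrak a)$, by Lemma \ref{form} or Theorem \ref{EALAform}.

For the finiteness it suffices to find a faithful $\mathfrak a$-module $V$ with a $U_\cO$-stable $\cO$-form $V_\cO$, relative to some grading of the vector space $V$.
Indeed, the tensor algebra $T(V)$ then has such a form as well. The annihilator of $T(V)$ in $U(\mathfrak a)$ is a coideal without non-zero primitive elements, so it is zero.
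Thus a finite dimensional subspace $Y\subseteq U(\mathfrak a)$ embeds in $T(V)^s$ by $y\mapsto(yv_1,\dots,yv_s)$, for suitable $v_i$ in the form of $T(V)$.
This maps $Y\cap U_\cO$ into finitely many components of the form, and $\cO$ is noetherian. The last assertion of the theorem then follows from Pontryagin's criterion for countable torsion-free groups.

For $\mathfrak a=L$ we take $V=L$. Let $\mathfrak a=K$.
The kernel of the action of $K$ on $E$ is the degree zero part $\fC^0$ of $\fC$.
By Theorem \ref{EALAform}, it is enough to construct, for each $\eta\in\Hom(\Lambda,\Z)$, a $K$-module with a stable $\cO$-form on which $c\in\fC^0$ acts by $c(\partial_\eta)$.

The module $\pi(L_\cO)$ is an $\cO$-form of $\g$, and its $\h$-weight components are projective. Add to each of them a projective module with trivial action so that the sum is free, and order the resulting bases by a total order on $Q$.
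We obtain a representation $\rho:\g\to\fsl_p(k)$ whose trace form is the Killing form. Each $\rho(\pi x_a)$ is strictly upper or lower triangular, and its divided powers have entries in $\cO$.
Scale $(\ |\ )$ so that it is induced by the Killing form. Define a map $\psi$ from $K$ to the affine algebra $\fsl_p(k[u^{\pm1}])\oplus k\bm{c}$ by
\[ \psi(x)=\rho(\pi x)\,u^{\eta(\lambda)}\quad(x\in L_{(\alpha,\lambda)}),\qquad
\psi(c)=\sum_{\gamma\in\Gamma,\ \eta(\gamma)=0}c(z^\gamma\partial_\eta)\,\bm{c}\quad(c\in\fC). \]
Let $x,y\in L$ have $\Lambda$-degrees $\lambda,\lambda'$. The trace of $\rho(\pi x)\rho(\pi y)$ vanishes unless $\lambda+\lambda'\in\Gamma$, so
\[ \psi(\sigma_\fD(x,y))=\eta(\lambda)\,\delta_{\eta(\lambda+\lambda'),0}\;\mathrm{tr}\big(\rho(\pi x)\rho(\pi y)\big)\,\bm{c}. \]
Hence $\psi$ is a homomorphism.

Let $W$ be the basic module of the affine algebra, on which $\bm{c}$ acts by $1$.
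By \cite{Ga}, it has a $\Z$-form $W_\Z$ stable under the divided powers of all $u^jE_{il}$, $i\ne l$.
Finitely many strictly upper triangular matrices generate a Lie algebra which acts locally nilpotently on $W$. So the group of upper unitriangular matrices over $k[s,u^{\pm1}]$ acts on $W[s]$, compatibly with the exponential map. The same holds for lower unitriangular matrices.
The matrix $\exp(s\psi(x_a))$ is unitriangular with entries in $\cO[s,u^{\pm1}]$. It is therefore a product of matrices $1+cs^ru^jE_{il}$ with $c\in\cO$, all in the same triangular group, and each of these preserves $(\cO W_\Z)[s]$.
Comparing coefficients of $s^r$, we see that $\cO W_\Z$ is stable under all $x_a^{(r)}$. So $W$ is the required module.\qed

\begin{rem}\normalfont
We have not proved Theorem \ref{Kostant} for the core $K$ when $L$ is not fgc. We have also not determined the smallest rings of coefficients for (X4)--(X6) or for $\fsl_2(\kq)$.
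\end{rem}

\end{document}
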